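\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tau}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Forgetful maps, classified by hand]{Forgetful maps between
Deligne-Mostow ball quotients, classified by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Deraux's classification of the forgetful maps
that induce maps of orbifolds between compact Deligne-Mostow ball
quotients. It uses neither a computer nor the list of Deligne-Mostow
weights. One inequality settles all targets of dimension at least three.
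For the other targets, only four sources of dimension at least three
have to be examined.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to explain why forgetting points so rarely
gives a map between two Deligne-Mostow ball quotients.

The first examples were the fibrations of complex hyperbolic surfaces
found by Livn\'e~\cite{livne}, and the maps between such surfaces due to
Mostow and Toledo~\cite{toledo}. Deraux~\cite{deraux} added a map from a
compact $3$-ball quotient to a curve, which he reports was also known to
Yeung, and he showed that the construction stops there. These maps have
since been used to study towers of ball quotients~\cite{stover}.

Deraux's proof is the only one we know. It uses presentations of the
lattices to obtain divisibility conditions on the weights. It then
invokes the list of the $94$ systems of at least five weights
(see~\cite{mostowdisc},~\cite{thurston}), bounds the denominators of the
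one-dimensional targets by $84$, and has a computer test all pairs of
systems in all essential orderings.

We replace the list and the search by an observation about continuity:
three or more retained points that can collide in the source must also
be able to collide in the target. If the target has dimension at least
three, this observation and divisibility give $\mu_i+\mu_j\geq
\nu_i+\nu_j$ for all retained pairs but at most one, where $\mu$ and
$\nu$ are the weights of the source and of the target. Both systems have
sum $2$, and it follows that $\mu=\nu$. If the target has dimension one
or two, the same observation shows that a source of dimension at least
three is given by one of four $6$-tuples.

Several ingredients come from earlier work. The divisibility condition
and the use of Hartogs' theorem are taken from~\cite{toledo}
and~\cite{deraux}. We derive the condition directly from the
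hypergeometric integrals, so no presentation of a lattice is needed. Our
observation on collisions is a converse to the remark, made
in~\cite{deraux} for its main example, that a cross ratio extends as
long as no three of its arguments meet. The four $6$-tuples are a small
part of Mostow's enumeration~\cite{mostowdisc}, and we recover them in a
few lines. The classification relies only on the standard facts recalled
in section~\ref{sec:review}.

The definition of a map of orbifolds in~\cite{deraux} is narrower than
the usual one. Our argument covers both definitions, and
section~\ref{sec:surface} shows that the difference matters.

\section{Review of Deligne-Mostow theory}\label{sec:review}

\subsection{Weights and condition $\frac12$INT}

Let $m\geq1$, and let $\mu=(\mu_1,\dots,\mu_{m+3})$ consist of rational
numbers in $(0,1)$ with sum $2$. The \emph{weight} of a set $S$ of
indices is $\mu(S)=\sum_{i\in S}\mu_i$. We call $S$ \emph{light} if
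$\mu(S)<1$ and \emph{heavy} if $\mu(S)>1$. Throughout the paper we
assume that
\begin{equation}\label{eq:compact}
\text{no set of indices has weight $1$,}
\end{equation}
which is the condition for the ball quotient below to be compact. Thus
exactly one of a set and its complement is light.

Choose a partition of the indices into blocks on which $\mu$ is
constant, and let $\Sigma$ be the product of the symmetric groups of the
blocks. Put $a_{ij}=1-\mu_i-\mu_j$. \emph{Condition $\frac12$INT}, which
we also assume throughout, asks that every light pair $\{i,j\}$ satisfy
$2/a_{ij}\in\Z$ if it lies in one $\Sigma$-orbit, and $1/a_{ij}\in\Z$
otherwise. So the weight of a light pair is one of the numbers
\begin{equation}\label{eq:pairs}
1-\frac2d\ =\ \frac13,\ \frac12,\ \frac35,\ \frac23,\ \frac57,\
\frac34,\ \dots\qquad(d=3,4,5,\dots).
\end{equation}
When $d$ is odd, the two indices lie in one orbit and have equal
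weights.

\subsection{The period map}

Let $Q^\mu$ be the space of $(m+3)$-tuples of distinct points of $\P^1$
modulo $PGL_2$. Allowing the points of any light set to coincide gives a
compact complex manifold $Q^\mu_{st}\supset Q^\mu$. For a light pair,
$D_{ij}$ denotes the divisor $x_i=x_j$. The integrals of
$\prod_l(z-x_l)^{-\mu_l}dz$ along arcs joining the $x_l$ span a space of
dimension $m+1$ (a factor with $x_l=\infty$ is omitted). They define the
multivalued \emph{period map} $w_\mu:Q^\mu\to\P^m$.

\begin{thm}[\cite{dm},~\cite{mostowihes}]\label{thm:dm}
The map $w_\mu$ is locally biholomorphic and takes values in a ball
$\B^m$. Its monodromy group over $Q^\mu/\Sigma$ is a lattice
$\Gamma_{\mu,\Sigma}\subset PU(m,1)$, and $w_\mu$ induces an isomorphism
of $Q^\mu_{st}/\Sigma$ with the variety underlying
$X_{\mu,\Sigma}=\Gamma_{\mu,\Sigma}\backslash\B^m$.
\end{thm}

We write $\pi_\mu:\B^m\to Q^\mu_{st}/\Sigma$ for the quotient map.
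Different admissible groups $\Sigma$ for the same $\mu$ give
commensurable lattices. These are the \emph{obvious commensurabilities}.

We also need the standard form of $w_\mu$ when two points approach each
other, see~\cite[\S2, \S9]{dm} or~\cite[\S1]{looijenga}. The pair in
question may be light or heavy.

\begin{lem}\label{lem:local}
Let $x_i=t$ and $x_j=-t$ with $t$ small, and let the other points $y$
vary near a configuration of distinct nonzero points. In suitable
homogeneous coordinates,
$$w_\mu=[\,t^{a_{ij}}u(t,y):h(t,y)\,],$$
where $u$ and $h$ are holomorphic, also at $t=0$, with values in
$\C\setminus\{0\}$ and $\C^m\setminus\{0\}$. They are even in $t$ if
$\mu_i=\mu_j$. If $a_{ij}>0$, then $[h(0,y)]$ is the locally
biholomorphic period map of the system in which $\mu_i,\mu_j$ are
replaced by their sum.
\end{lem}

Here the first coordinate is the integral from $-t$ to $t$, and its form
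is seen by substituting $z=t\zeta$. The components of $h$ are the
integrals along a chain of $m$ arcs joining the other $m+1$ points.
Together these integrals form a basis because $a_{ij}\notin\Z$. When
$\mu_i=\mu_j$, evenness follows from $\zeta\mapsto-\zeta$ for $u$, and
from $(z-t)(z+t)=z^2-t^2$ for $h$.

\section{Forgetful maps}\label{sec:forgetful}

Let $\nu,\Tau$ be a second system as above, of dimension $n$ with
$1\leq n\leq m$, and put $b_{ij}=1-\nu_i-\nu_j$. The \emph{forgetful
map} $f:Q^\mu\to Q^\nu$ keeps the points indexed by $K=\{1,\dots,n+3\}$
and forgets those indexed by $F=\{n+4,\dots,m+3\}$.

\begin{dfn}\label{dfn:map}
We say that $f$ \emph{induces a map of orbifolds} if there is a
holomorphic map $\Phi:\B^m\to\B^n$, equivariant for a homomorphism
$\Gamma_{\mu,\Sigma}\to\Gamma_{\nu,\Tau}$, whose quotient
$X_{\mu,\Sigma}\to X_{\nu,\Tau}$ sends the class of each $x\in Q^\mu$ to
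the class of $f(x)$. The map is \emph{strict} if moreover $f$ sends
points with trivial stabilizer in $\Sigma$ to points with trivial
stabilizer in $\Tau$.
\end{dfn}

The maps of orbifolds of~\cite{deraux} are the strict ones. Indeed, that
paper requires $f$ to respect the loci where the symmetry groups act
freely, to descend to their quotients, and to lift to the preimages of
these quotients in the balls. Such a lift is bounded, so it extends to
$\B^m$. Strictness is automatic if $\Tau$ is trivial, and also if $m=n$
and $\Sigma=\Tau$.

The following is Theorem~3.1 of~\cite{deraux}. The case $\mu=\nu$, which
only gives obvious commensurabilities, is tacitly left out there.

\begin{thm}\label{thm:main}
Consider systems $\mu,\Sigma$ and $\nu,\Tau$ satisfying $\frac12$INT,
with $\mu\neq\nu$, whose ball quotients are compact and have dimensions
$m\geq n$.
\begin{enumerate}[(i)]
\item If $f$ induces a strict map of orbifolds, then $(m,n)$ is one of
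$(1,1)$, $(2,2)$, $(2,1)$, $(3,1)$.
\item For $(m,n)=(1,1)$ there are infinitely many such maps, and they
include maps that give surjections between triangle groups.
\item For $(m,n)=(2,2)$, the maps of orbifolds induced by forgetful maps
are the Mostow/Toledo maps.
\item For $(m,n)=(2,1)$ there are many such maps, and some of them
correspond to the Livn\'e fibrations.
\item For $(m,n)=(3,1)$ there is exactly one such map, up to symmetry
and obvious commensurability. Its weights are $\mu=(3,3,3,3,3,1)/8$ and
$\nu=(3,3,3,7)/8$.
\end{enumerate}
\end{thm}

By a \emph{Mostow/Toledo map} we mean a map given by the construction
of~\cite{toledo}. One takes two $5$-tuples with $\Sigma\subset\Tau$ such
that, around the image of each $D_{ij}$ in $Q^\mu_{st}/\Sigma$, the
order of the monodromy of $w_\nu$ divides that of $w_\mu$, and one
extends the identity of $Q^\mu=Q^\nu$ to the completions. Parts
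(ii)--(iv) come without tables in~\cite{deraux}, and we do not tabulate
them either. As in that paper, symmetry in~(v) includes replacing the
four weights $\nu_i$ by $1-\nu_i$.

\subsection{Compatibility of symmetries and of collisions}

\begin{lem}\label{lem:compat}
Suppose that $f$ induces a map of orbifolds.
\begin{enumerate}[(a)]
\item No $\Sigma$-orbit meets both $K$ and $F$. In particular,
$\mu_i+\mu_p\geq\frac12$ for $i\in K$ and $p\in F$.
\item If $P\subset K$ is $\nu$-light and $1\leq|P|\leq n$, then
$P\cup F$ is $\mu$-light.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $\Sigma$ contains a transposition $\sigma=(i\,p)$ with
$i\in K$ and $p\in F$. Moving $x_p$ alone leaves $f(x)$ fixed, while
$f(\sigma x)$ takes infinitely many values. These cannot all lie in the
$\Tau$-orbit of $f(x)$. The inequality now follows
from~\eqref{eq:pairs}.

(b) Otherwise $S=K\setminus P$ is $\mu$-light. Put $x_i=ty_i$ for
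$i\in S$, with distinct $y_i\in\C$, and keep the other points fixed,
distinct and nonzero. As $t\to0$, this configuration has a limit in
$Q^\mu_{st}$ that does not depend on $y$. Dividing by $t$, we see that
its image tends to the point of $Q^\nu_{st}$ given by $y_i$ for
$i\in S$ and by $\infty$ on $P$. Since $|S|\geq3$, this point takes
infinitely many values as $y$ varies. This contradicts the continuity of
$X_{\mu,\Sigma}\to X_{\nu,\Tau}$.
\end{proof}

\subsection{Lifting to the balls}

\begin{prop}\label{prop:lift}
If $f$ induces a map of orbifolds, then
\begin{equation}\label{eq:div}
b_{ij}/a_{ij}\in\Z\quad\text{for every $\mu$-light pair }
\{i,j\}\subset K.
\end{equation}
The converse holds if every $\Sigma$-orbit is contained in $F$ or in a
$\Tau$-orbit.
\end{prop}

\begin{proof}
In both directions $f$ descends to a map $\bar f:Q^\mu/\Sigma\to
Q^\nu/\Tau$. By a \emph{local lift} we mean a holomorphic map $\Phi$
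from a connected open subset of $\B^m$ to $\B^n$ such that
$\pi_\nu\Phi=\bar f\pi_\mu$ wherever the right side is defined. Near a
point above $Q^\mu/\Sigma$, a branch of the submersion
$w_\nu fw_\mu^{-1}$ is a local lift. Two local lifts with the same
domain differ by an element of $\Gamma_{\nu,\Tau}$, by countability and
the identity theorem. This element is unique, because their images have
interior points.

Consider a stable configuration whose only coincidence is $x_i=x_j$, and
write $a=a_{ij}>0$. Normalize nearby configurations so that $x_i=t$,
$x_j=-t$ and two other points are $1$ and $\infty$. Let $y$ denote the
remaining $m-1$ points, and put $s=t^a$. By $\frac12$INT, $t$ is a
positive integral power of $s$ if $i,j$ lie in different $\Sigma$-orbits,
and $t^2$ is one if they lie in the same orbit. In both cases
Lemma~\ref{lem:local} shows that $w_\mu=[su:h]$ is a holomorphic
function of $(s,y)$, with invertible differential at $s=0$. So $(s,y)$
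are coordinates on $\B^m$ near a point above our configuration.

If $i$ or $j$ is forgotten, then $f$ is a holomorphic function of
$(s,y)$ with values in $Q^\nu$, even at $s=0$. (If $i,j$ lie in one
orbit, both are forgotten and $f$ does not involve $t$.) Hence a local
lift exists. If $i,j\in K$, then Lemma~\ref{lem:local} for $\nu$ gives
\begin{equation}\label{eq:lift}
w_\nu f=[\,s^{b_{ij}/a_{ij}}u'(t,y):h'(t,y)\,].
\end{equation}
If a local lift exists at $s=0$, then for fixed $y$ the ratio of the
first coordinate to a nonvanishing component of $h'$ is meromorphic in
$s$. Its modulus is comparable to $|s|^{b_{ij}/a_{ij}}$, which
proves~\eqref{eq:div}.

Now assume the hypotheses of the converse. If $i,j\in K$ lie in one
$\Sigma$-orbit, then $\nu_i=\nu_j$. So $u'$ and $h'$ are always
holomorphic in $(s,y)$. The map~\eqref{eq:lift} is therefore single
valued, and being bounded it extends across $s=0$. Thus local lifts
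exist outside the set $Z\subset\B^m$ lying above configurations with
more than one coincidence, and their germs form a covering space of
$\B^m\setminus Z$. The set $Z$ is analytic of codimension at least two,
so its complement is simply connected and carries a global lift. This
lift extends to $\B^m$ by Hartogs' theorem. In both extensions the
values stay in the open ball, by the maximum principle.

Call the resulting map $\Phi$. For $\gamma\in\Gamma_{\mu,\Sigma}$, the
map $\Phi\gamma$ is again a lift. So it equals $\rho(\gamma)\Phi$ for a
unique $\rho(\gamma)\in\Gamma_{\nu,\Tau}$, and $\rho$ is a homomorphism.
\end{proof}

\subsection{Combinatorial argument}

We begin with two lemmas about a single system of weights. Call an index
\emph{small} if its weight is less than $\frac12$.

\begin{lem}\label{lem:small}
\begin{enumerate}[(a)]
\item If the set of small indices is heavy, then every pair has weight
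at least $\frac12$.
\item A union of light sets, each with at least four elements, is light.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise some $\mu_i$ equals $\frac16$, by~\eqref{eq:pairs}. For
any other small index $j$, the sum $\mu_i+\mu_j$ is less than $\frac23$.
It is not $\frac35$, since that requires $\mu_i=\frac3{10}$. Hence
$\mu_j$ is $\frac16$ or $\frac13$. These $\mu_j$ add up to more than
$\frac56$, so one of their partial sums is $\frac56$ or $1$. Adding
$\mu_i$ in the first case, we contradict~\eqref{eq:compact}.

(b) Any three indices have weight at least $\frac12$,
by~\eqref{eq:pairs}. So all elements of the given sets are small. If the
union were heavy, then by~(a) no set of four indices would be light.
\end{proof}

\begin{lem}\label{lem:six}
If $m=3$ and the set of small indices is heavy, then up to order $\mu$
is one of
\begin{align*}
A&=(3,3,3,5,5,5)/12, & B&=(3,3,3,3,3,5)/10,\\
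C&=(2,3,3,3,3,6)/10, & D&=(1,3,3,3,3,3)/8.
\end{align*}
\end{lem}

\begin{proof}
Every pair has weight at least $\frac12$. So sets of four indices are
heavy, and all pairs are light. Order the weights increasingly. Then
$\{1,4\}$ is the lightest of $\{1,4\}$, $\{2,5\}$, $\{3,6\}$, so its
weight is $\frac23$, $\frac35$ or $\frac12$. Note that $\frac{11}{15}$
and $\frac47$ do not occur in~\eqref{eq:pairs}.

If $\mu_1+\mu_4=\frac23$, the three pairs have equal weight, so
$\mu_1=\mu_2=\mu_3$ and $\mu_4=\mu_5=\mu_6$. By~\eqref{eq:compact} we
have $\mu_1<\frac13$. Hence $(2\mu_1,2\mu_4)$ is $(\frac12,\frac56)$ or
$(\frac35,\frac{11}{15})$, which leaves $A$.

If $\mu_1+\mu_4=\frac35$, then $\mu_1=\dots=\mu_4=\frac3{10}$. The
weights of $\{1,5\}$ and $\{1,6\}$ have sum $\frac75$. So they are
$(\frac35,\frac45)$ or $(\frac23,\frac{11}{15})$, which leaves $B$.

If $\mu_1+\mu_4=\frac12$, then $\mu_2=\mu_3=\mu_4=c$ and
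$\mu_1=\frac12-c$, where $\frac14\leq c\leq\frac38$.
Condition~\eqref{eq:compact} excludes $c=\frac14$ and $c=\frac13$, so
$2c$ is $\frac35$, $\frac57$ or $\frac34$. The weights of $\{1,5\}$ and
$\{1,6\}$ have sum $\frac52-4c<\frac43$. The first is thus less than
$\frac23$, and it equals $\frac12$ because $\mu_1\neq\frac3{10}$. The
second is then $\frac45$, $\frac47$ or $\frac12$ respectively, which
leaves $C$ and $D$.
\end{proof}

The next statement corresponds to the output of the computer search
in~\cite[Proposition~3.5]{deraux}.

\begin{prop}\label{prop:list}
Suppose that $f$ induces a map of orbifolds, with $m\geq3$ and
$\mu\neq\nu$. After renumbering within $K$ and within $F$, either
\begin{equation}\label{eq:32}
\mu=(3,3,3,3,6,2)/10,\qquad \nu=(3,3,3,3,8)/10,
\end{equation}
or
\begin{equation}\label{eq:31}
\mu=(3,3,3,3,3,1)/8,\qquad \nu=(3,3,3,7)/8\ \text{ or }\ (5,5,5,1)/8.
\end{equation}
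\end{prop}

\begin{proof}
\emph{Case $n\geq3$.} There is at most one $\nu$-heavy pair. Indeed, the
complements of two such pairs would be light sets with at least four
elements. Their union would omit at most one index, so it would be
heavy, contrary to Lemma~\ref{lem:small}(b).

Put $\delta_i=\mu_i-\nu_i$ for $i\in K$, so that
$\sum\delta_i=-\mu(F)\leq0$. A $\nu$-light pair $\{i,j\}$ is $\mu$-light
by Lemma~\ref{lem:compat}(b), and then~\eqref{eq:div} gives
$$\delta_i+\delta_j=b_{ij}-a_{ij}\geq0.$$
If the least $\delta_i$ were $-\varepsilon<0$, then at least $n+1$ of
the others would be at least $\varepsilon$, and
$\sum\delta_i\geq(n+1)\varepsilon-2\varepsilon>0$. So all $\delta_i$ are
nonnegative. Hence $F$ is empty and $\mu=\nu$, which was excluded.

\smallskip
\emph{Case $n=2$.} Number $K$ so that $\nu_1\leq\dots\leq\nu_5$. The
pair $\{2,4\}$ weighs no more than the disjoint pair $\{3,5\}$, so it is
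$\nu$-light. Hence so is every pair in $\{1,2,3,4\}$ except possibly
$\{3,4\}$. By Lemma~\ref{lem:compat}(b), the sets
$$\{1,3\}\cup F,\qquad\{2,4\}\cup F,\qquad\{5\}\cup F$$
are $\mu$-light. The union of the first two omits only one index, so it
is heavy, and Lemma~\ref{lem:small}(b) forces $F=\{6\}$. Since
$\mu_i+\mu_6\geq\frac12$ for $i\in K$, the first two sets show that
$1,2,3,4$ are small for $\mu$. The third shows that $\{1,2,3,4\}$ is
heavy. So Lemma~\ref{lem:six} applies. We go through its four systems,
using that $\{1,3,6\}$ and $\{2,4,6\}$ are light and that $6$ is alone
in its $\Sigma$-orbit.

\begin{itemize}
\item[$A$:] A light triple contains at least two of the three weights
$\frac14$, so $\mu_6=\frac14$. The two indices of $K$ with $\mu$-weight
$\frac14$ have $a_{ij}=\frac12$, so $\nu_i+\nu_j\geq\frac12$
by~\eqref{eq:div}. The other three have total $\nu$-weight at most
$\frac32$, so two of them form a $\nu$-light pair $P$. But
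$\mu(P\cup F)=\frac{13}{12}$, contrary to Lemma~\ref{lem:compat}(b).

\item[$B$:] The five weights $\frac3{10}$ form one orbit, so
$\mu_6=\frac12$. But this weight lies in no light triple.

\item[$C$:] The weight $\frac6{10}$ lies in no light triple, so it is
$\mu_5$. The four weights $\frac3{10}$ form one orbit, so they are
$\mu_1,\dots,\mu_4$. By~\eqref{eq:div}, a $\nu$-light pair in
$\{1,2,3,4\}$ has $\nu$-weight $\frac35$ or $\frac15$.
Now~\eqref{eq:pairs} gives $\nu_1=\dots=\nu_4=\frac3{10}$, which
is~\eqref{eq:32}.

\item[$D$:] Every light triple contains the weight $\frac18$, so this
weight is $\mu_6$. By~\eqref{eq:div}, all pairs in $K$ have $\nu$-weight
in $\frac14\Z$. So does each single index, being the complement of two
disjoint pairs. Two of the five partial sums
$0,\nu_1,\dots,\nu_1+\dots+\nu_4$ are then congruent modulo $1$. They
differ by exactly $1$, contrary to~\eqref{eq:compact}.
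\end{itemize}

\smallskip
\emph{Case $n=1$.} By Lemma~\ref{lem:compat}(b), the set $\{i\}\cup F$
is $\mu$-light for each $i\in K$. Equivalently, all triples in $K$ are
$\mu$-heavy. The sets $\{i\}\cup F$ cover all indices, so
Lemma~\ref{lem:small}(b) forces $F=\{5,6\}$.

Recall that $\mu_i+\mu_5$ and $\mu_i+\mu_6$ are at least $\frac12$ for
$i\in K$. As $\{i,5,6\}$ is light, $5$ and $6$ are small. Also, every
triple in $K$ weighs less than $\frac32$, so $K$ contains two small
indices $i,j$. The set $\{i,5\}\cup\{j,6\}$ is heavy, and
Lemma~\ref{lem:six} applies again.

For $B$ and $C$, any four indices contain a light triple, so these are
excluded. For $A$ and $D$, the only quadruples with no light triple are
$(3,5,5,5)/12$ and $(3,3,3,3)/8$. In this order,
$a_{12}=a_{13}=a_{14}$ equals $\frac13$ for $A$ and $\frac14$ for $D$.

Complementary pairs in $K$ have opposite values of $b_{ij}$. The three
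$\nu$-light pairs either all contain some index $l$ or all omit some
index $l$. Adding their $b_{ij}$ gives, in either case,
$$|b_{12}|+|b_{13}|+|b_{14}|=|1-2\nu_l|<1.$$
By~\eqref{eq:div}, each term on the left is a positive integral multiple
of $a_{12}$. This excludes $A$. For $D$ it forces all three light pairs
to have $\nu$-weight $\frac34$, and $\nu_l$ to be $\frac18$ or
$\frac78$. This is~\eqref{eq:31}.
\end{proof}

\subsection{Examples and end of the proof}

We now prove the five parts of Theorem~\ref{thm:main}.

\smallskip
(i) By Proposition~\ref{prop:list}, it suffices to show
that~\eqref{eq:32} gives no strict map. There $\frac12$INT forces
$\Sigma=\Tau=S_4$. Take $x=(1,-1,2,-2,\infty,3)$. Its image $f(x)$ is
fixed by $(1\,2)(3\,4)$, through $z\mapsto-z$. On the other hand, a
M\"obius transformation that permutes $\pm1,\pm2$ and fixes $\infty$ and
$3$ also fixes the barycenter $0$, so it is the identity. Thus $x$ has
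trivial stabilizer and $f(x)$ does not.

\smallskip
(ii) For positive integers $p,q,r$ with $\frac1p+\frac1q+\frac1r<1$, put
$$\mu(p,q,r)=\tfrac12\bigl(1-\tfrac1p-\tfrac1q+\tfrac1r,\
1-\tfrac1p+\tfrac1q-\tfrac1r,\ 1+\tfrac1p-\tfrac1q-\tfrac1r,\
1+\tfrac1p+\tfrac1q+\tfrac1r\bigr),$$
with trivial symmetry group. The light pairs have $a_{12}=\frac1p$,
$a_{13}=\frac1q$ and $a_{23}=\frac1r$, and the lattice is the $(p,q,r)$
triangle group. If $p',q',r'$ is another such triple, with $p'\mid p$,
$q'\mid q$ and $r'\mid r$, then Proposition~\ref{prop:lift} gives a
strict map with target weights $\nu=\mu(p',q',r')$. Its homomorphism
takes the $\mu$-monodromy of each loop in $Q^\mu=Q^\nu$ to the
$\nu$-monodromy of that loop, so it is surjective.

\smallskip
(iii) Here $f$ is the identity. A general configuration of five points
has trivial stabilizer in $S_5$, so $f$ descends exactly when
$\Sigma\subset\Tau$. By Proposition~\ref{prop:lift}, it then induces a
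map of orbifolds exactly when~\eqref{eq:div} holds.

A small loop around the image of $D_{ij}$ is a full turn of $t$, or a
half turn if $i,j$ lie in one $\Sigma$-orbit. By Lemma~\ref{lem:local},
its two monodromies rotate the first homogeneous coordinate through
$2\pi a_{ij}$ and $2\pi b_{ij}$, or through half these angles. The first
has order $1/a_{ij}$, respectively $2/a_{ij}$. So~\eqref{eq:div} says
precisely that the order of the second divides the order of the first,
which is the Mostow/Toledo condition.

Formula~\eqref{eq:lift} also shows that $\Phi$ has ramification index
$b_{ij}/a_{ij}$ along the curves above $D_{ij}$ if $b_{ij}>0$, and
contracts them if $b_{ij}<0$. For $\mu=(3,3,3,3,4)/8$ and
$\nu=(3,3,3,1,6)/8$, for instance, the ratios are $1$, $2$ and $-1$.

\smallskip
(iv) Let $p\in\{7,8,9,10,12,18\}$, so that $\frac12-\frac3p$ is the
reciprocal of an integer, and let $c=\frac12-\frac1p$. Take
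$$\mu=(c,c,c,\tfrac12+\tfrac2p,\tfrac1p),\qquad
\nu=(c,c,c,\tfrac12+\tfrac3p),\qquad\Sigma=\Tau=S_3.$$
Both systems satisfy~\eqref{eq:compact} and $\frac12$INT. The
$\mu$-light pairs in $K$ lie in $\{1,2,3\}$ and have $b_{ij}=a_{ij}$, so
Proposition~\ref{prop:lift} gives a map of orbifolds. For even $p$ we
may take trivial symmetry groups, and the map is then strict. For even
$p$ we also get strict maps from $\mu=(c,c,c,c,\frac4p)$ to the same
$\nu$, since then $b_{ij}=\pm a_{ij}$ on $K$.

In the first family, regard $x_1,\dots,x_4$ as the branch points of an
elliptic curve with origin above $x_4$, and $x_5$ as the image of a
point of that curve. Then $f$ is the projection from the universal
elliptic curve, taken modulo $\pm1$, to the modular curve. Livn\'e's
fibrations are the lifts of this projection to his branched covers of
the elliptic modular surface of level $p$. For the identification of his
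lattices with Deligne-Mostow lattices, see~\cite[\S16]{dmbook}.

\smallskip
(v) By Proposition~\ref{prop:list}, the weights must be as
in~\eqref{eq:31}. These satisfy~\eqref{eq:compact} and $\frac12$INT with
trivial symmetry groups, and on $K$ they have $a_{ij}=\frac14$ and
$b_{ij}=\pm\frac14$. So Proposition~\ref{prop:lift} gives a strict map.
The two choices of $\nu$ are exchanged by $\nu_i\mapsto1-\nu_i$ and give
the same map, namely the cross ratio of $x_1,\dots,x_4$ with values in
$\P^1$ with three cone points of order $4$. Other choices of $\Sigma$
and $\Tau$ differ from this one by obvious commensurabilities. \qed

\section{A map that is not strict}\label{sec:surface}

Strictness was used only to discard the pair~\eqref{eq:32}, which is
discarded for the same reason in~\cite{deraux}. It cannot be omitted
from part~(i). For that pair, with $\Sigma=\Tau=S_4$, we have
$$a_{ij}=b_{ij}=\tfrac25,\qquad a_{i5}=-b_{i5}=\tfrac1{10}
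\qquad(i,j\leq4,\ i\neq j).$$
So Proposition~\ref{prop:lift} gives an equivariant holomorphic map
$\B^3\to\B^2$. By Proposition~\ref{prop:list}, this is the only
exception to part~(i) when strictness is dropped.

This map is generically a submersion. Passing to compatible torsion-free
subgroups of finite index, we obtain a surjective holomorphic map from a
compact $3$-ball quotient onto a compact $2$-ball quotient. Siu asked
whether maps of this kind exist, see the introduction
of~\cite{koziarzmok}. We claim no priority for the example. The weights
were found by Deraux, and we recall that another version of his abstract
speaks of a retraction onto a $2$-dimensional submanifold.

\end{document}
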